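\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
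\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\con}{con}

\title{A Sharp Form of Schreiber's Theorem for Soluble Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Machado proved that an approximate subgroup of $\GL_n(\R)$ generating a soluble group lies at finite distance from a closed connected subgroup. We bound this distance optimally. If a symmetric set generating a soluble group is closed under products up to an error $r$ and is connected at scale $r$, then it lies within $C_nr$ of a closed connected subgroup. This holds for every $r>0$, with a constant depending only on $n$. We also show that the multiplicative error alone gives no bound, even if disconnected subgroups are allowed.
\end{abstract}

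\maketitle

\section{Introduction}

Call a subset $\Lambda$ of a group \emph{symmetric} if $1\in\Lambda=\Lambda^{-1}$. Following Tao \cite{Tao}, it is an \emph{approximate subgroup} if moreover $\Lambda^2\subset\Lambda F$ for a finite set $F$. Schreiber \cite{Schreiber} showed that every approximate subgroup of $\R^n$ is at finite Hausdorff distance from a vector subspace. Fish \cite{Fish} found a geometric proof and treated the Heisenberg groups. Machado \cite[Theorem 1 and Proposition 1]{Machado} then proved that an approximate subgroup of $\GL_n(\R)$ generating a soluble group is at finite distance from a closed connected subgroup. For genuine subgroups this goes back to the syndetic hulls of Fried and Goldman \cite{FG}.

Machado's theorem gives no bound on the distance. The later structure theory of infinite approximate subgroups \cite{Hrushovski,MachadoClosed,MachadoLinear} works mostly up to commensurability, which forgets this distance. The metric results of Hrushovski and Rodr\'iguez Fanlo \cite{HRF} produce Lie models under hypotheses on covering numbers, rather than nearby subgroups. In this article we ask how far $\Lambda$ can be from a subgroup.

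For $g\in\GL_n(\C)$ put
$$|g|:=\log\big(1+\max(\|g-1\|,\|g^{-1}-1\|)\big),$$
where $\|\cdot\|$ is the operator norm. Then $d(g,h):=|g^{-1}h|$ is a left-invariant metric, preserved by unitary conjugation and bi-Lipschitz to any left-invariant Riemannian metric. Write $B_r$ for the closed ball of radius $r$ about $1$, and $d_H$ for the Hausdorff distance. A set is \emph{$r$-connected} if any two of its points are joined by a finite sequence in the set with consecutive distances at most $r$.

\begin{theorem}\label{main}
For every $n$ there is a constant $C_n$ with the following property. Let $r>0$, and let $\Lambda\subset\GL_n(\R)$ be a symmetric $r$-connected set that generates a soluble group and satisfies $\Lambda^2\subset\Lambda B_r$. Then there is a closed connected soluble subgroup $N\subset\GL_n(\R)$ with
$$d_H(\Lambda,N)\le C_nr.$$
\end{theorem}

An approximate subgroup generating a soluble group satisfies the hypotheses for some $r$, because Machado's theorem shows that it is coarsely connected. Theorem \ref{main} then bounds the distance in his theorem. The bound depends neither on the number of translates needed to cover $\Lambda^2$, which may be infinite, nor on the Zariski closure of $\Lambda$. For small $r$ it is a Lipschitz stability theorem for connected soluble subgroups. For large $r$ it says that the compact sets relating $\Lambda$ and $N$ have polynomial size in the matrix norms of the errors and of the steps.

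The linear rate is optimal, and some connectivity hypothesis is necessary if $N$ is to be connected (Corollary \ref{sharp}). One would like to remove that hypothesis by allowing $N$ to be disconnected. This is impossible.

\begin{theorem}\label{counter}
There are a finite set $F\subset\GL_4(\R)$ and discrete approximate subgroups $\Lambda_M\subset\GL_4(\R)$, $M\in\N$, generating metabelian groups, such that $\Lambda_M^2\subset\Lambda_MF$ for all $M$ and
$$d_H(\Lambda_M,H)\ge\tfrac12\log M$$
for every subgroup $H$ of $\GL_4(\R)$.
\end{theorem}

Let us outline the proof of Theorem \ref{main}. We pass to an ultraproduct, so $C_n$ is ineffective, and reduce to triangular matrices. We then enlarge the group of errors in unipotent directions, as far as possible without changing the coarse neighbourhood of $\Lambda$. The main step, Proposition \ref{gap}, shows that no unbounded direction of $\Lambda$ survives inside the enlarged unipotent group. Otherwise we could walk in that direction while correcting the drift in the others, and the walk would give a further enlargement. Connectivity then traps all commutators, and a suitable thickening of $\Lambda$ turns out to be a group. Finally we find $N$ inside this group.

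Several ideas are borrowed. Commutators are used to get close to the centre as in \cite{Machado}. Steering a walk with finitely many long elements is the method of \cite{Fish} in $\R^n$. Cutting a path into boundedly many pieces is a device of Burago \cite{Burago}, and the last step uses the doubling argument of Hyers \cite{Hyers}.

\section{Technical results about one-parameter subgroups}

Let $T\subset\GL_n(\C)$ be the upper triangular group and $U$ its unipotent radical, with real Lie algebras $\mathfrak t$ and $\mathfrak u$. Let $\pi:T\to(\C^\times)^n$ be the diagonal part, and put $c:=1/(4n)$. An element $g\in T$ is \emph{tame} if its diagonal entries have arguments in $[-c,c]$. Then $\log g$ is its principal logarithm and $g^t:=\exp(t\log g)$. We write $[a,b]=aba^{-1}b^{-1}$, so that
\begin{equation}\label{comm}
[a,xu]=[a,x]\cdot x[a,u]x^{-1}.
\end{equation}
In this section $C$ denotes constants depending only on dimensions.

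\begin{lemma}\label{interp}
Let $D$ be a real square matrix whose eigenvalues have imaginary parts in $[-\pi/2,\pi/2]$, and let $|t|\le1$. Then $e^{tD}=\sum_{|l|\le C}q_le^{lD}$ with real $q_l$ such that $|q_l|\le C$ and $\sum q_l=1$. If the eigenvalues have modulus at most $1$, then $D$ is also a combination of these $e^{lD}$ with real coefficients bounded by $C$.
\end{lemma}

\begin{proof}
We may assume $0<t<1$. The condition $\sum q_l=1$ follows by applying the rest of the statement to $D\oplus0$. Put $A=e^D$ and $p(s)=\det(s+A)=\sum p_is^i$. The spectrum of $A$ lies in the closed right half-plane, so $|p_i|s^i\le C|p(s)|$ for $s>0$. By Cayley--Hamilton,
$$(A+s)^{-1}=p(s)^{-1}\sum_{l<i}p_is^{i-1-l}(-A)^l=\sum_lO(s^{-1-l})A^l.$$
The same holds for $A^{-1}$, and $A(A+s)^{-1}=s^{-1}(A^{-1}+s^{-1})^{-1}$. Hence $A(A+s)^{-1}$ is a Laurent polynomial in $A$ of bounded degree with coefficients $O(\min(1,s^{-1}))$. Now use
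$$A^t=\frac{\sin\pi t}{\pi}\int_0^\infty s^{t-1}A(A+s)^{-1}\,ds.$$
For the last assertion, take the Hermite interpolation polynomial of $\log$ on the spectrum of $A$, which lies in a fixed compact subset of the open right half-plane.
\end{proof}

Since $\|g^l-1\|\le e^{|l||g|}-1$, Lemma \ref{interp} gives
\begin{equation}\label{roots}
|g^t|\le C|g|\qquad(g\text{ tame},\ |t|\le1).
\end{equation}

We recall the Magnus expansion \cite{Magnus}. If $u$ is a smooth path in $U$ with $u(0)=1$, then $\log u(t)$ is a fixed rational combination of iterated integrals of Lie brackets, of length less than $n$, of values of $u'u^{-1}$.

\begin{lemma}\label{exppoly}
Let $\fg\subset\mathfrak t$ be a real subalgebra, let $X_1,X_2,X_3\in\fg$ have their sum in $\mathfrak u$, and put $\phi(t)=\log(e^{tX_1}e^{tX_2}e^{tX_3})$. Let $K=C\conv\{\pm\phi(l):l\in\Z,\ |l|\le C\}$, with $C$ large enough.
\begin{enumerate}
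\item If the eigenvalues of each $\ad_\fg X_i$ have imaginary parts in $[-2c,2c]$, then $\phi([-1,1])\subset K$.
\item If they have modulus at most $2c$, then $X_1+X_2+X_3\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The logarithmic derivative of the product is $X_1+\Ad(e^{tX_1})X_2+\Ad(e^{tX_1}e^{tX_2})X_3$. By the Magnus expansion, $\phi$ is an exponential polynomial of bounded order whose exponents are sums of fewer than $2n$ of the eigenvalues. Apply Lemma \ref{interp} to $d/dt$ on the span of the translates of the coordinates of $\phi$, and note that $\phi'(0)=X_1+X_2+X_3$.
\end{proof}

\begin{lemma}\label{cut}
Let $v:[0,1]\to\R^m$ be continuous and $t\in[0,1]$. Then $t(v(1)-v(0))$ is a sum of at most $m+1$ increments $v(b)-v(a)$.
\end{lemma}

\begin{proof}
By \cite{SW}, given $m+1$ non-atomic probability measures on $[0,1]$, some union of at most $m+1$ intervals has measure $t$ for each of them. If $v$ is piecewise linear, apply this to Lebesgue measure and to the normalisations of $(v_i'(s)+L)\,ds$, with $L$ large. The general case follows by compactness.
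\end{proof}

\section{Reduction to triangular groups}

Suppose Theorem \ref{main} fails for some $n$, and take an ultraproduct over $\N$ of counterexamples with constants tending to infinity. We obtain an internal set $\Lambda$ and a hyperreal $r>0$, which may be infinite or infinitesimal. Let $\cO$ be the ring of finite hyperreals and let $\cV$ be the group $\{g:|g|\in\cO r\}$. By saturation it suffices to find an internal connected soluble subgroup $N$ of the real group such that
\begin{equation}\label{goal}
N\cV=\Lambda\cV .
\end{equation}
Indeed, the closure of $N$ then contradicts the choice of the counterexamples.

We omit stars. Sequences, paths, subspaces and Lie subgroups are internal, and topological terms have their transferred meaning. However, ``finite'' means standard finite, $\N$ is the set of standard integers, and $\langle X\rangle$ consists of finite words in $X^{\pm1}$. A \emph{chain} is a hyperfinite sequence $(g_s)$ with $g_0=1$, and its \emph{steps} are the elements $g_s^{-1}g_{s+1}$. A \emph{$\sigma$-set} is a countable union of internal sets. By saturation, an internal subset of such a union lies in finitely many of its pieces. A subset of a $\sigma$-set $\cA$ is \emph{bounded in $\cA$} if it lies in an internal subset of $\cA$.

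An $\cO$-submodule $\fm$ of a finite-dimensional space contains the convex hull of each of its internal subsets, by Carath\'eodory's theorem, and also the closure of that hull. It has a largest subspace $\fm^\circ$. Internal subsets of $\fm$ are relatively compact modulo $\fm^\circ$, since a non-compact closed symmetric convex set contains a line.

\begin{lemma}\label{reduction}
After a unitary conjugation, and after replacing $\Lambda$ by a subset of $\langle\Lambda\rangle$ without changing $\Lambda\cV$, we may assume the following. The set $\Lambda\subset T$ is internal and symmetric. There is an internal symmetric set $F\subset\Lambda^3\cap\cV$ of tame elements with $\Lambda^2\subset\Lambda F$. Every element of $\Lambda$ is the end of a chain in $\Lambda$ with steps in $F$.
\end{lemma}

\begin{proof}
Put $\Gamma=\langle\Lambda\rangle$ and $E=\Gamma\cap\cV$, so that $\Gamma=\Lambda E$. By Mal'cev's theorem \cite[Theorem 3.6]{Wehrfritz}, a soluble subgroup of $\GL_n(\C)$ has a triangularisable subgroup of index bounded in terms of $n$. So after a unitary conjugation $E\cap T$ has finite index in $E$. Let $F_\infty$ be the set of tame elements of $E$. By compactness of the torus of arguments, there is a finite set $\Phi\subset E$ containing $1$ such that $e\Phi$ meets $F_\infty$ for every $e\in E$.

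Let $P_m$ be the set of ends of chains in $\Lambda^m$ whose steps are tame elements of $B_{mr}$. Then $\Gamma'=\bigcup_{m\in\N}P_m$ is a subgroup of $T$ containing $F_\infty$. Given a chain $(\lambda_s)$ in $\Lambda$ with steps in $B_r$, we can successively choose $\varphi_s\in\Phi$ so that $(\lambda_s\varphi_s)$ is a chain with tame steps. Thus $\Gamma=P_mE$ for large $m$. Since $E\cap\Gamma'\subset(\Phi\cap\Gamma')F_\infty$, we get $\Gamma'=P_mF_\infty$ for large $m$. Take $\Lambda'=P_m^{-1}P_m$, and let $F$ be the set of tame elements of $\Lambda'^3\cap B_{m'r}$, with $m'\in\N$ large. Then $\Lambda'^2\subset\Lambda'F$ by saturation. Two points $p,p'\in P_m$ are joined inside $P_m$ through $1$, and translating by $p^{-1}$ gives a chain in $\Lambda'$ ending at $p^{-1}p'$.
\end{proof}

From now on $\Lambda$ and $F$ are as in Lemma \ref{reduction}, and $\Gamma=\langle\Lambda\rangle=\Lambda\langle F\rangle$. Call a subgroup of $U$ \emph{convex} if it contains $x^t$, $|t|\le 1$, whenever it contains $x$. The \emph{hull} of $X\subset U$ is $\langle x^t:x\in X,\ |t|\le1\rangle$.

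\begin{lemma}\label{convex}
\begin{enumerate}
\item The hull of $X$ is the exponential of the $\cO$-Lie algebra generated by $\log X$. In particular it is convex.
\item A convex subgroup normalised by a tame element $g$ is normalised by $g^t$ for $|t|\le1$.
\item Let $\cB\triangleleft\cD\subset U$ be subgroups, with $\cB$ convex and $\cD/\cB$ abelian. If $\cD$ is generated by $\cB$ and by ends of chains in $\cD$ with steps in $\cB$, then $\cD$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The exponential of that Lie algebra is a group by the Baker--Campbell--Hausdorff formula. Conversely, the exponential of $t$ times a bracket of $\log x_1,\dots,\log x_p$ agrees, modulo longer brackets, with the corresponding group commutator of $x_1^t,x_2,\dots,x_p$. Conclude by descending induction on $p$.

(2) Apply Lemma \ref{interp} to $\ad\log g$.

(3) Let $\fb=\log\cB$ and $x,y\in\cD$. The operator $\ad\log x$ is a rational polynomial in $\Ad x-1$ without constant term, so it preserves $\fb$. Hence $\log(y\cB)=\log y+\fb$. It follows that $(\Ad x-1)\log y\in\fb$, then that $[\log x,\log y]\in\fb$, and then that $\log(xy)\in\log x+\log y+\fb$. So $\log\cD$ is an additive group containing $\fb$. It contains the piecewise linear interpolation of the logarithm of each of the given chains. By Lemma \ref{cut} it is an $\cO$-module.
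\end{proof}

Put $W=\{f^t:f\in F,\ |t|\le1\}$, let $\cM_0$ be the hull of $\langle W\rangle\cap U$, and let $\cE_0=\langle W\rangle\cM_0$. This is a subgroup and a $\sigma$-set. It lies in $\cV$ by \eqref{roots}, and in the conjugated copy of $\GL_n(\R)$ by Lemma \ref{interp}.

\section{Enlarging the errors}

Call a convex subgroup $\cD$ \emph{absorbed} if it is normalised by $F$ and contained in $\Gamma\cE_0$. It is then normalised by $\cE_0$, by Lemma \ref{convex}(2), so $\Gamma\cE_0\cD=\Gamma\cE_0$. Consequently all absorbed subgroups together generate an absorbed subgroup $\cM^*\supset\cM_0$. If $\cD\supset\cM_0$ is absorbed, then $\langle W\rangle\cD$ is a group whose intersection with $U$ is $\cD$.

We give two criteria for membership of $\cM^*$.

\begin{lemma}\label{C1}
Every chain in $\Gamma\cap U$ with steps in $\cM^*$ lies in $\cM^*$.
\end{lemma}

\begin{proof}
Let $\Delta_0=\Gamma\cap\cM^*$, with hull $\cB$, and let $U^{(j)}$, $j\ge1$, be the lower central series of $U$. The ends of chains in $\Gamma\cap U^{(j)}$ with steps in $\Delta_0$ form a group $\Delta_j$ normalised by $F$. We show $\Delta_j\subset\Delta_0$ by descending induction, so assume $\Delta_{j+1}\subset\Delta_0$.

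Let $(x_s)$ be such a chain in $U^{(j)}$, with steps $u_s$, and let $a\in\Gamma\cap U$. By \eqref{comm}, $([a,x_s])$ is a chain in $\Gamma\cap U^{(j+1)}$ with steps $x_s[a,u_s]x_s^{-1}$. If these steps are in $\Delta_0$, then so are all the $[a,x_s]$. Taking $a\in\Delta_0\cap U^{(l)}$, a descending induction on $l$ shows that $\Delta_j$ normalises $\Delta_0\cap U^{(l)}$. Thus $\Delta_j$ normalises $\Delta_0$. Taking $a\in\Delta_j$ now gives $[\Delta_j,\Delta_j]\subset\Delta_0$. By Lemma \ref{convex}(3), $\Delta_j\cB$ is convex. It is normalised by $F$ and lies in $\Gamma\cM^*$, so it is absorbed.
\end{proof}

\begin{lemma}\label{C2}
Let $Q,Q'\subset\langle W\rangle\cM^*$ be symmetric, with $W\subset Q$. Let $(g_s)$ be a chain in $\Gamma$, written as $g_s=x_sk_s$ with $x_s\in U$ and $k_0=1$. Assume that
\begin{itemize}
\item[$(*)$] $Q$ contains the steps, the $k_s$ and all $[x_s,x_t]$, and $Q'$ contains all conjugates of elements of $Q$ by products of at most $n$ elements $x_s^{\pm1}$.
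\end{itemize}
Then every $x_s$ is in $\cM^*$.
\end{lemma}

\begin{proof}
Let $X=\{x_s^{\pm1}\}$. Let $\cC$ be generated by $Q$ and the commutators $[z_1,[z_2,\dots,[z_p,q]]]$ with $z_i\in X$ and $q\in Q$. These are trivial for $p\ge n$, so $\cC\subset\langle Q'\rangle$. Moreover $X$ normalises $\cC$. Let $\cB\subset\cM^*$ be the hull of $\cC\cap U$ and put $\cD=\langle X\rangle\cB$. Then $\cD/\cB$ is abelian and the steps of $(x_s)$ lie in $\cB$, so $\cD$ is convex by Lemma \ref{convex}(3). It is normalised by $F$, since $[f,x_s]\in\cC\cap U$, and it lies in $\Gamma\cC\cB\subset\Gamma\cE_0$. So it is absorbed.
\end{proof}

The group $\cM^*$ need not be a $\sigma$-set, so we replace it by a smaller group with the same closure properties.

\begin{proposition}\label{closure}
There is an absorbed subgroup $\cM\supset\cM_0$ that is a $\sigma$-set and has the following properties. Here $\cE=\langle W\rangle\cM$, and bounded means bounded in $\cE$.
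\begin{enumerate}
\item[(a)] Every chain in $\Gamma\cap U$ with steps in $\cM$ lies in $\cM$.
\item[(b)] Let $(g_s)$ be a chain in $\Gamma$ with steps in $\cE$, written internally as $g_s=x_sk_s$ with $x_s\in U$, $k_s\in\cE$ and $k_0=1$. Let $J$ be an initial segment of indices, possibly external. Suppose that $\{[x_s,x_t]:s,t\in J\}$ is bounded, and that $\bigcup_{s\in J}x_s^{\pm1}Qx_s^{\mp1}$ is bounded for every bounded $Q$. Then $\{g_s:s\in J\}$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
We build increasing absorbed subgroups $\cM_0=\cM^{(0)}\subset\cM^{(1)}\subset\cdots$, all $\sigma$-sets. At stage $i$ choose a countable cofinal family of internal symmetric subsets of $\langle W\rangle\cM^{(i)}$ that contain $W$, including the sets chosen earlier. For $Q,Q'$ in this family and $k\in\N$, collect the points of all chains in $\Lambda^k\cap U$ with steps in $Q$. Collect also the $x_s$ arising from all chains in $\Lambda^k$ that satisfy $(*)$. This gives countably many internal subsets of $\cM^*$, by Lemmas \ref{C1} and \ref{C2}. Let $\cM^{(i+1)}$ be the hull of $\cM^{(i)}$ and of their $\langle F\rangle$-conjugates, and put $\cM=\bigcup\cM^{(i)}$.

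Property (a) follows by saturation. In (b), there are $Q,Q'$ in one of the families for which $(*)$ holds for the chain truncated at any index in $J$. This condition is internal, so it holds for a truncation whose index set contains $J$. The corresponding $x_s$ form an internal subset of $\cM$.
\end{proof}

\section{Approximate subgroups in the unipotent directions}

In this section bounded means bounded in $\cE$, unless another set is specified.

\begin{proposition}\label{gap}
For every $k\in\N$ the set $\Lambda^k\cap\cM$ is bounded. In particular it is internal.
\end{proposition}

\begin{proof}
\emph{Step 1: the diagonal.} Let $\Omega=\conv(\log\pi(F))\subset\C^n$ and $\varepsilon=10^{-4}n^{-2}$, and put
$$\Sigma=\Lambda^2\cap\cE\cap\pi^{-1}(\exp\varepsilon\Omega).$$
For all $k,m\in\N$ there is a bounded set $Q$ with
\begin{equation}\label{cells}
\Lambda^k\cap\cE\cap\pi^{-1}(\exp m\Omega)\subset\Sigma Q .
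\end{equation}
Indeed, an element of the left side is $\lambda f$ with $f\in F^{k-1}$, $\lambda\in\Lambda\cap\cE$ and $\pi(\lambda)\in\exp((m+k)\Omega)$. Cover $(m+k)\Omega$ by finitely many translates of $\frac\varepsilon2\Omega$. For each translate choose, if possible, $\mu\in\Lambda\cap\cE$ with $\pi(\mu)$ in its exponential. Then $\lambda\mu^{-1}\in\Sigma$ for one of these $\mu$.

So it suffices to show that $\Sigma$ is bounded. Fix an internal set $Q_1\subset\langle W\rangle$ containing $1$ with $\pi(Q_1)\supset\exp\Omega$. Then $\Sigma\subset UQ_1$.

\medskip
\emph{Step 2: levels.} Killing one matrix entry at a time gives normal subgroups $U=U_1\supset\cdots\supset U_{d+1}=\{1\}$ of $T$ with $[U,U_i]\subset U_{i+1}$, where $d=n(n-1)/2$. The $i$-th entry is a homomorphism $y_i:U_i\to\C$ with kernel $U_{i+1}$. It satisfies $y_i(gxg^{-1})=\alpha_i(g)y_i(x)$, where $\alpha_i$ is a ratio of two diagonal entries. Fix a level $i$, drop the index, and put
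$$\fl=y(\cM\cap U_i),\qquad R=\sup_F|\alpha|^2\ge1,\qquad\delta=\sup_F|\arg\alpha|\le\tfrac12 .$$
Choose $f\in F$ such that $\varphi=\arg\alpha(f)$ satisfies $|\varphi|\ge\delta/2$.

The $\cO$-module $\fl$ is stable under $\alpha(F)$. If $a=se^{\ii\psi}$ with $s\ge1$, then $s=2a\cos\psi-s^{-1}a^2$. Hence $R\fl\subset\fl$. It follows that $e^{\ii\varphi}\fl\subset\fl$, and so $\ii\delta\fl\subset\fl$.

We read all values of $y$ in the real vector space $L=\operatorname{span}(\fl)/\fl^\circ$, where internal subsets of $\fl$ are relatively compact. If $\delta>0$, then $L$ is $0$ or $\C$. Call a Euclidean norm on $L$ \emph{admissible} if its unit ball lies in $\fl$ and, in case $\delta>0$, it satisfies $\|\ii\delta w\|\le\|w\|$. An ellipse in $\fl$ becomes the unit ball of an admissible norm once its minor axis is widened, if necessary, to $\delta$ times its major axis. So every bounded subset of $\fl$ lies in such a unit ball.

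For bounded $Q$ let
$$Y(Q)=\{y(x):x\in\cM\cap U_i,\ xQ\cap\Sigma\ne\emptyset\}.$$
Call the level \emph{inert} if every $Y(Q)$ is bounded in $\fl$. Otherwise call it \emph{full} if $\conv(\pm Y(Q))=\fl$ for some $Q$, and \emph{thin} if not.

At an inert level, $\Sigma\cap U_iQ$ lies in $U_{i+1}Q'$ for some bounded $Q'$. If all levels are inert, $\Sigma$ is therefore bounded. Suppose instead that $j$ is the last level that is not inert. Together with \eqref{cells}, the same observation gives
\begin{equation}\label{deep}
\Lambda^k\cap\cE\cap U_{j+1}Q\ \text{ is bounded for all }k\in\N\text{ and all bounded }Q.
\end{equation}
We shall derive a contradiction.

\medskip
\emph{Step 3: moves.} Fix an internal symmetric set $Q_0\subset\cE$ that satisfies \eqref{cells} for $k=8d+2$ and $m=1$. Take it so large that $Y(Q_0)$ is unbounded at each thin level and $\conv(\pm Y(Q_0))=\fl$ at each full level. Put $Q_0'=FQ_0F$.

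At level $i$, a value $t\in Y(Q_0)$ comes from some $\tau\in\Sigma\cap U_iQ_0$. We call $\tau$, $\tau^{-1}$, $f\tau f^{-1}$, $f\tau^{-1}f^{-1}$ the \emph{moves} with \emph{nominal values} $t$, $-t$, $e^{\ii\varphi}t$, $-e^{\ii\varphi}t$. We also allow the trivial move $1$, with nominal value $0$. All moves lie in $\Lambda^8\cap\cE\cap\pi^{-1}(\exp\varepsilon\Omega)$ and in $U_iQ_0'$.

A \emph{round} takes $\sigma\in\Sigma$ to
$$\sigma'=\sigma\tau_1\cdots\tau_jq\in\Sigma,$$
where $\tau_i$ is a move of level $i$ and $q\in Q_0$. Such a $q$ always exists by \eqref{cells}.

We now choose, successively for $i=1,\dots,j$, a finite set $S_i$ of moves, a rule for picking $\tau_i\in S_i$, and (for $i<j$) an internal set $Q_{i+1}\subset\cE$ containing $1$. Given $Q_i$, fix an internal decomposition $\sigma=xk$ of the elements of $U_iQ_i$, with $1=1\cdot1$, and write $y(\sigma)=y(x)$. If $\sigma,\sigma'\in U_iQ_i$, then collecting the factors in $U_i$ on the left gives
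\begin{equation}\label{round}
y(\sigma')=y(\sigma)+v+z,\qquad z\in Z:=y\big(U_i\cap Q_iS_1\cdots S_{i-1}(Q_0')^{d+1}Q_i^{-1}\big).
\end{equation}
Here $v$ is $\alpha(\sigma\tau_1\cdots\tau_{i-1})$ times the $y$-value of the $U_i$-part of $\tau_i$. So $v$ is obtained from the nominal value $w$ of $\tau_i$ by a dilation with ratio in $[1/R,R]$ and a rotation through an angle at most $10^{-4}\delta$. For every admissible norm,
\begin{equation}\label{twist}
v=s(w+w'),\qquad s\in[1/R,R],\qquad\|w'\|\le\|w\|/5000 .
\end{equation}
The set $Z$ is bounded in $\fl$, and it does not depend on $S_i,\dots,S_j$.

For $i<j$ we find an internal set $K_i\subset\fl$ containing $0$, and a rule depending only on $y(\sigma)$, such that $y(\sigma)\in K_i$ implies $y(\sigma')\in K_i$.

\emph{Inert level.} Use the trivial move and any internal $K_i\subset\fl$ containing $Y(Q_i)$.

\emph{Thin level.} Choose an admissible norm whose unit ball contains $Z$ and is not contained in $\conv(\pm Y(Q_i\cup Q_0))$. Choose $t\in Y(Q_0)$ with $\|t\|\ge100R$, and put $\eta=\langle\cdot,t\rangle/\|t\|$. For the moves with nominal values $\pm t$, \eqref{twist} gives
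\begin{equation}\label{progress}
1\le\pm\eta(v+z)\le2R\|t\| .
\end{equation}
Picking the sign opposite to that of $\eta(y(\sigma))$ preserves the strip $|\eta|\le2R\|t\|$. A point of $Y(Q_i)$ in this strip has the form $\lambda t+u$ with $|\lambda|\le2R$ and $u\perp t$. Then $u/(3R)\in\conv(\pm Y(Q_i\cup Q_0))$. This forces $\|u\|\le6R$, since otherwise that convex hull would contain the unit ball. Let $K_i$ be the rectangle $\{\lambda t+u:|\lambda|\le2R,\ u\perp t,\ \|u\|\le6R\}$.

\emph{Full level.} Choose a finite set $P\subset Y(Q_0)$ spanning $L$ with $\conv(\pm P)\supset400R\,Z$. By John's theorem there is an ellipse containing $\conv(\pm P)$ whose half is contained in $\conv(\pm P)$. Widen it to an admissible unit ball. We claim that $\conv(\pm P\cup\pm e^{\ii\varphi}P)$ lies between the balls of radii $1/100$ and $2$. The upper bound is clear, and so is the lower bound if no widening was needed. Otherwise the semi-axes are $A$ and $\delta A$, and some $t\in P$ has modulus at least $A/2$. The parallelogram with vertices $\pm t,\pm e^{\ii\varphi}t$ then has area at least $1/6$ and sides at most $3$ for the new norm, which gives the claim.

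For $y=y(\sigma)$ pick a move with nominal value $w\in\pm P\cup\pm e^{\ii\varphi}P$ such that $\langle w,y\rangle\le-\|y\|/100$. By \eqref{twist} and $\|z\|\le1/(400R)$, we have $\|v+z\|\le4R$ and
$$\|y+v+z\|^2\le\|y\|^2-\frac{\|y\|}{200R}+16R^2 .$$
So we may take for $K_i$ the ball of radius $4000R^3$, which lies in $\fl$.

In each case choose an internal set $X_i\subset\cM\cap U_i$ containing $1$ whose image in $\C$ contains the preimage of $K_i$, and put $Q_{i+1}=X_iQ_i$. Then $\sigma\in U_iQ_i$ and $y_i(\sigma)\in K_i$ imply $\sigma\in U_{i+1}Q_{i+1}$.

At level $j$ choose an admissible norm with $Z$ in its unit ball and $t\in Y(Q_0)$ with $\|t\|\ge100R$. Always use the move with nominal value $t$. As in \eqref{progress}, it increases $\eta(y_j(\sigma))$ by at least $1$.

\medskip
\emph{Step 4: the walk.} Call $\sigma$ \emph{good} if it lies in $\Lambda^2\cap\pi^{-1}(\exp\varepsilon\Omega)$ and in $U_iQ_i$ for all $i\le j$, and if $y_i(\sigma)\in K_i$ for all $i<j$. This is an internal condition. By induction on $i$, a round takes a good element of $\cE$ to a good element of $\cE$.

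Starting from $\sigma_0=1$, apply the rules by internal recursion for as long as some $q\in Q_0$ gives a good element. If the sequence stayed in $\cE$, it would never stop, and the values $y_j(\sigma_s)$ would form an internal subset of $\fl_j$ that is not relatively compact. So it leaves $\cE$. Truncating, we get a chain $(\sigma_s)$ in $\Lambda^2$ with steps $u_s\in\Gamma\cap\cE$, and with
$$\sigma_s=x_sk_s,\qquad x_s\in U_j,\quad k_s\in Q_j .$$
The initial segment $J=\{s:\sigma_0,\dots,\sigma_s\in\cE\}$ has no largest element. The set $\{\sigma_s:s\in J\}$ is unbounded, since otherwise $J$ would be internal.

\medskip
\emph{Step 5: the walk is almost central.} Call a bounded set $Q$ \emph{steady} if $\bigcup_{s\in J}\sigma_s^{\pm1}Q\sigma_s^{\mp1}$ is bounded. Products of steady sets are steady. We show that all bounded sets are steady.

First let $Q\subset\Gamma\cap\cM$ be internal. As $[U_j,U]\subset U_{j+1}$, its conjugates lie in a set of the form \eqref{deep}. So $Q$ is steady.

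Next let $Q\subset\Gamma\cap\cE$ be internal and $e\in Q$. The chain $([e,\sigma_s])$ lies in $\Gamma\cap U$ and has steps $\sigma_s[e,u_s]\sigma_s^{-1}$. By the first case, these steps lie in one internal subset of $\cM$ for all $s\in J$ and $e\in Q$. This remains true on an internal initial segment containing $J$. By Proposition \ref{closure}(a), the corresponding elements $[e,\sigma_s]$ form an internal subset of $\Gamma\cap\cM$. Since $\sigma_s^{-1}e\sigma_se^{-1}=\sigma_s^{-1}[e,\sigma_s]\sigma_s$, the set $Q$ is steady.

In particular the powers of $F$ are steady. Lemma \ref{exppoly}(1), applied to $\sigma_s^{\pm1}f^t\sigma_s^{\mp1}f^{-t}$, shows that $W$ is steady. Conjugation commutes with $x\mapsto x^t$ on $U$, so all internal subsets of $\cE_0$ are steady. Finally $\cE=(\Gamma\cap\cE)\cE_0$, so every bounded set is steady by saturation.

Thus the $x_s^{\pm1}$, $s\in J$, conjugate bounded sets into bounded sets. For $s,t\in J$ we get $\sigma_s\sigma_t\in x_sx_tQ$ with $Q$ bounded and independent of $s,t$. Hence
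$$(\sigma_t\sigma_s)^{-1}\sigma_s\sigma_t\in Q^{-1}[x_s^{-1},x_t^{-1}]Q\subset U_{j+1}Q^{-1}Q .$$
By \eqref{deep} these elements form a bounded set. So do the $[x_s^{-1},x_t^{-1}]$, and so do their conjugates $[x_s,x_t]$ by $x_sx_t$. Proposition \ref{closure}(b) now shows that $\{\sigma_s:s\in J\}$ is bounded, contradicting Step 4.
\end{proof}

We can now use the connectivity of $\Lambda$.

\begin{proposition}\label{group}
The set $\cH=\Gamma\cE_0=\Lambda\cE_0$ is a group. It contains a convex normal subgroup $\cM_1$, which is a $\sigma$-set, such that $\cH/\cM_1$ is abelian.
\end{proposition}

\begin{proof}
Let $(\lambda_s)$ be a chain in $\Lambda$ with steps $f_s\in F$, and let $a\in\Lambda^k\cap\cM$. As $F$ normalises $\cM$ and $\Lambda^{k+2}\cap\cM$ is internal, internal induction gives $\lambda_s^{-1}a\lambda_s\in\cM$ for all $s$. So $\Gamma\cap\cM$ is normal in $\Gamma$.

Suppose $e\in\Gamma$ satisfies $[e,F]\subset\cM$. By \eqref{comm} and Proposition \ref{gap}, internal induction gives $[e,\lambda_s]\in\cM$ for all $s$. This applies first to $e\in F$, and consequently to every $e\in\Lambda$. Hence $\Gamma/(\Gamma\cap\cM)$ is abelian.

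Let $\cM_1$ be the hull of $\Gamma\cap\cM$. It is absorbed and normalised by $\Gamma$. If a tame element $g$ commutes with $h$ modulo $\cM_1$, where both normalise $\cM_1$, then so does $g^t$, by Lemma \ref{exppoly}(1). Applying this repeatedly, we see that $\langle\Gamma,W\rangle$, and then $\langle\Gamma,\cE_0\rangle$, is abelian modulo $\cM_1$. So $\Gamma\cE_0\cM_1=\Gamma\cE_0$ is a group.
\end{proof}

\section{Construction of the connected subgroup}

Let $\tT=U\rtimes\C^n$ be the universal cover of $T$, and let $\theta:\tT\to\R^n$ be the imaginary part of the second coordinate. An element $g\in\tT$ is \emph{tame} if $\theta(g)\in[-c,c]^n$. Its powers $g^t$ are defined as before.

A connected Lie subgroup $G\subset\tT$ is closed and simply connected. We regard its adjoint weights as homomorphisms $G\to\C$. We use the following standard fact.
\begin{itemize}
\item[(E)] If all weights of $g\in G$ have imaginary part in $(-\pi,\pi)$, then $g=\exp X$ for a unique $X\in\fg$, depending continuously on $g$.
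\end{itemize}
It follows by induction on $\dim G$ from the formula $\exp(X+v)=\exp\big(\frac{e^{\alpha(X)}-1}{\alpha(X)}v\big)\exp X$, for $v$ in a minimal ideal of weight $\alpha$. In particular, $G$ contains the powers of its tame elements.

Let $\tH$ be the group of ends of lifts to $\tT$ of paths in $\cH$ starting at $1$. It is a path-connected $\sigma$-set. It maps onto $\cH$, with a central kernel $D$, because each element of $\Lambda$ is joined to $1$ by a path in $\Lambda W$. It contains $\cM_1$, and $\tH/\cM_1$ is abelian.

\begin{proposition}\label{hull}
If $g\in\tH$ is tame, then $g^t\in\tH$ for $|t|\le1$. There is a connected Lie subgroup $N$ with $D\subset N\subset\tH$ such that every internal subset of $\tH$ lies in $NX$ for some compact $X\subset\tT$.
\end{proposition}

\begin{proof}
Consider connected Lie subgroups $G\supset D$ such that $\cH_G=\tH\cap G$ is path-connected and $\tH=\cM_1\cH_G$. The group $\tT$ is one. Choose $G$ of least dimension.

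We claim that all weights of $G$ are infinitesimal on $\cH_G$. Otherwise some weight $\alpha$ occurring in $\fg'/[\fg',\fg']$ is not, where $\fg'=[\fg,\fg]$. Take a quotient of $\fg$ whose derived algebra is an irreducible module $L=\R$ or $\C$ of weight $\alpha$. It splits over $L$, as the kernel of $\ad X$ is a complement whenever $\alpha(X)\neq0$. So $G$ acts transitively on $L$ by affine maps with linear part $e^\alpha$. The convex group $\cM_1\cap G$ acts by translations, which form an $\cO$-module $\fl$.

By path-connectedness there is $g\in\cH_G$ such that $a=e^{\alpha(g)}$ is finite and $1-a$ is not infinitesimal. Let $p$ be the fixed point of $g$. The module $\fl$ is stable under $a$, hence under $\bar a=2\operatorname{Re}a-a$ and under $(1-a)^{-1}$. For $h\in\cH_G$ we have $hgh^{-1}\in(\cM_1\cap G)g$. Comparing fixed points gives $hp-p\in(1-a)^{-1}\fl\subset\fl$. So $\tH=\cM_1\cH_{G_1}$, where $G_1$ is the stabiliser of $p$.

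The group $G_1$ is connected, and it contains $D$ because $D$ commutes with $g$. A compact subset of $\fl$ lies in a parallelogram or segment centred at $0$ and contained in $\fl$. This has a continuous section $m_1^sm_2^t$ in $\cM_1\cap G$. Using it, we can correct any path in $\cH_G$ with ends in $G_1$ to a path in $\cH_{G_1}$ with the same ends. This contradicts the minimality of $G$ and proves the claim.

By (E) we may define $\fh=\log\cH_G\subset\fg$. Put $\fm=\log(\cM_1\cap G)$. For $x,y\in\cH_G$, Lemma \ref{exppoly}(2) applied to $(xy)^ty^{-t}x^{-t}$ gives
$$\log(xy)-\log x-\log y\in\fm .$$
For $X\in\fh$ and $Y\in\fm$, the path $e^{-tX}e^{t(X+Y)}$, $0\le t\le1$, has logarithmic derivative $\Ad(e^{-tX})Y$. This lies in $\fm$ by Lemma \ref{interp}. By the Magnus expansion the path lies in $\exp\fm$, so $\fh+\fm=\fh$. Thus $\fh$ is a path-connected additive group, and it is an $\cO$-module by Lemma \ref{cut}.

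Let $g\in\tH$ be tame and write $g=mx$ with $m\in\cM_1$ and $x\in\cH_G$. Then $x$ is tame and $x^t\in\cH_G$. Moreover $g^tx^{-t}\in\cM_1$ by Lemma \ref{exppoly}(1). This proves the first assertion.

The subspace $\fh^\circ$ is invariant under $\cH_G$. So it is a subalgebra normalised by $\fh$, and all weights vanish on it. Likewise $(\log\cM_1)^\circ$ is a subalgebra invariant under $\tH$. Put
$$N=\exp(\fh^\circ)\exp((\log\cM_1)^\circ)\subset\tH .$$
An internal subset of $\tH$ lies in a product $X_1X_2$ of internal sets $X_1\subset\cH_G$ and $X_2\subset\cM_1$. Their logarithms are relatively compact modulo $\fh^\circ$ and $(\log\cM_1)^\circ$ respectively. Hence $X_1X_2\subset NX$ with $X$ compact.

Finally let $z\in D$. Its weights are infinitesimal and lie in $2\pi\ii\Z$, so they vanish. Repeating a loop shows that $z^l\in\cH_G$ for every hyperinteger $l$. So $\fh$ contains the line through $\log z$, and $z\in N$.
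\end{proof}

It remains to show that $\tH$ is no thicker around $N$ than the errors are. Call a subgroup of $\tT$ \emph{divisible} if it is generated by its tame elements and contains $g^t$, $|t|\le1$, for each of them. Its image under a continuous homomorphism to a vector space is then an $\cO$-module. Let $\cE_1$ be generated by the tame elements of $\tH$ whose image lies in $\cV$. It is a $\sigma$-set, and it is divisible by Proposition \ref{hull} and \eqref{roots}. Its image in $T$ lies between $\cE_0$ and $\cV$.

\begin{proposition}\label{hyers}
We have $\tH=\cE_1N$.
\end{proposition}

\begin{proof}
Put $H_0=\tT$ and $H_i=NU_i$ for $1\le i\le d+1$, so that $H_{d+1}=N$. Let $\cA_i=\tH\cap H_i$ and $\cB_i=\cE_1\cap H_i$. We prove by induction on $i$ that $\tH=\cE_1\cA_i$, that $\cB_i$ is divisible, and that $\cA_i=\cB_iX_i$ for some internal set $X_i$.

Lifting paths in $\Lambda W$ gives an internal set $\widetilde\Lambda\subset\tH$ whose image contains $\Lambda$. Then $\tH=D\widetilde\Lambda\cE_1$, so for $i=0$ we may take $X_0=\widetilde\Lambda^{-1}N$.

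Assume the statement for $i$. The group $H_i$ acts by affine maps on the real vector space $V=H_i/H_{i+1}$, with $N$ fixing $0$. It suffices to prove the following.
\begin{enumerate}
\item[(i)] $\cA_i\cdot0=\cB_i\cdot0$.
\item[(ii)] For $g\in\cB_{i+1}$ and $m\in\N$ positive, there is $g'\in\cB_{i+1}$ with $\theta(g')-\theta(g)/m$ infinitesimal.
\end{enumerate}
Indeed, (i) gives $\cA_i=\cB_i\cA_{i+1}$. By saturation $X_i\subset\cB_iX_{i+1}$ with $X_{i+1}\subset\cA_{i+1}$ internal, and then $\cA_{i+1}=\cB_{i+1}X_{i+1}$. In (ii), $\theta(g)$ is finite, so $g'$ and $g'^{-m}g$ are tame for large $m$. With (E), this shows that $\cB_{i+1}$ is divisible.

By Proposition \ref{hull}, $X\cdot0$ is relatively compact for every internal $X\subset\cA_i$. This applies to $Y=X_i\cdot0$, and to the orbit under $N$ of any point of $\cA_i\cdot0$. We may assume $\cA_i\cdot0\ne\{0\}$. For $i=0$ the group $N$ acts trivially on $V$, and for $i\ge1$ it acts through the scalar $\alpha_i$. So either $N$ acts trivially, or $V=\C$ and $N$ acts as the full group of rotations about $0$.

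\medskip
\emph{Suppose that $N$ acts trivially.} Then $y(g)=g\cdot0$ is a homomorphism and $y(\cA_i)=y(\cB_i)+Y$. So $Y+Y\subset Y+Z$ for an internal closed convex subset $Z$ of the module $y(\cB_i)$. For every linear form $\xi$ we get $2\sup_Y\xi\le\sup_Y\xi+\sup_Z\xi$. Hence $Y\subset Z$, which proves (i). Property (ii) holds because $(y,\theta)(\cB_i)$ is an $\cO$-module.

\medskip
\emph{Suppose that $N$ acts by rotations.} Then $H_i$ acts by rigid motions, and the angle $\varphi(b)$ of $b$ is a difference of two coordinates of $\theta(b)$. The set $\fl=\cA_i\cdot0$ is a rotation-invariant additive group, so it is a union of discs about $0$.

Choose finitely many tame $g_l\in\cB_i$ whose vectors $\st\theta(g_l)$ span $\st\theta(\cB_i)$, where $\st$ is the standard part. Choose a positive $\rho\in\fl$ such that the disc of radius $\rho$ contains $Y$ and all $g_l^t\cdot0$ with $|t|\le1$. Every point of $\fl$ is within $\rho$ of $\cB_i\cdot0$. Write $\fl_\rho=\{z:|z|\in\cO\rho\}$.

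Call tame elements $b_1,b_2\in\cB_i$ a \emph{frame at scale $\tau$} if their angles $\varphi$ are infinitesimal, and the vectors $b_1\cdot0/\tau$ and $b_2\cdot0/\tau$ are finite with $\R$-independent standard parts. For finite $s,t$ we then have
$$b_1^sb_2^t\cdot0=s(b_1\cdot0)+t(b_2\cdot0)+o(\tau).$$
By Brouwer's theorem, every $z\in\fl_\tau$ equals $b_1^sb_2^t\cdot0$ for some finite $s,t$. These are infinitesimal if $z/\tau$ is. There are three cases.

\emph{Case 1: $\fl=\fl_\rho$ and $\varphi$ is infinitesimal on $\cB_i$.} Then $\psi(b)=\st(b\cdot0/\rho,\theta(b))$ is a homomorphism on $\cB_i$. Its image is the real subspace spanned by the images of tame elements. The first projection of this subspace is relatively dense, so it is all of $\C$. Hence there is a frame at scale $\rho$, which gives (i). For (ii), take $g''\in\cB_i$ with $\psi(g'')=\psi(g)/m$. The frame gives $b\in\cB_i$ with $b\cdot0=g''\cdot0$ and $\theta(b)$ infinitesimal. Put $g'=b^{-1}g''$.

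\emph{Case 2: $\fl=\fl_\rho$ and $\varphi(h)$ is not infinitesimal for some tame $h\in\cB_i$.} For $b\in\cB_i$, the commutator $b_1=[h,b]$ acts as the translation by
$$(e^{\ii\varphi(h)}-1)\,b\cdot0-(e^{\ii\varphi(b)}-1)\,h\cdot0 .$$
If $|b\cdot0|/\rho$ is large enough, then $b_1$ and $hb_1h^{-1}$ form a frame at scale $\rho$ on which $\theta$ vanishes.

\emph{Case 3: $\fl\ne\fl_\rho$.} Let $\tau\in\fl$ be positive with $\tau/\rho$ infinite. Choose elements of $\cB_i$ sending $0$ to within $\rho$ of $\tau$ and of $\ii\tau$. Multiply them on the right by finite powers of the $g_l$ so as to make $\theta$ infinitesimal. This moves the images of $0$ by finite multiples of $\rho$, so we obtain a frame at scale $\tau$.

In Cases 2 and 3, every point of $\fl$ is thus $b\cdot0$ for some $b\in\cB_i$ with $\theta(b)$ infinitesimal. This gives (i). For (ii), take $g''\in\cB_i$ with $\theta(g'')=\theta(g)/m$ and correct it as in Case 1.
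\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N'$ be the image of $N$ in $T$. It is an internal connected soluble subgroup. It lies in $\cH=\Lambda\cE_0$, hence in $\Lambda\cV$ and in the conjugated copy of $\GL_n(\R)$. By Proposition \ref{hyers}, $\Lambda\subset\cH\subset N'\cV$. So $N'$ satisfies \eqref{goal}.
\end{proof}

\section{Consequences and limits of Theorem \ref{main}}

For a symmetric set $\Lambda\subset\GL_n(\R)$ put $\dft(\Lambda)=\sup_{x,y\in\Lambda}d(xy,\Lambda)$. Let $\con(\Lambda)$ be the infimum of the $r$ for which $\Lambda$ is $r$-connected. Let $D(\Lambda)$ be the infimum of $d_H(\Lambda,N)$ over closed connected subgroups $N$.

\begin{corollary}\label{sharp}
If $\Lambda$ generates a soluble group, then
$$\tfrac12\con(\Lambda)\le D(\Lambda)\le C_n\max\big(\dft(\Lambda),\con(\Lambda)\big).$$
For every $r>0$ there is an approximate subgroup with $\con(\Lambda)=0$, $\dft(\Lambda)=r$ and $D(\Lambda)=r$.
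\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{main}. A set at distance less than $D$ from a connected set is $2D$-connected, which gives the lower bound. For the example take the scalar matrices $e^t$, $|t|\le r$. A subgroup at finite distance from this set is relatively compact, so its determinants have modulus $1$. It is therefore at distance at least $r$ from $e^r$. The trivial subgroup attains this distance.
\end{proof}

For a soluble subgroup $\Gamma$ we have $\dft(\Gamma)=0$. So $D(\Gamma)$ is comparable, with constants depending only on $n$, to the infimum of the $r$ such that $\Gamma\cap B_r$ generates $\Gamma$. This is a quantitative counterpart of the theorem of Fried and Goldman.

Solubility cannot simply be dropped. A Schottky subgroup of $\SL_2(\R)$ has infinitely many ends, so it is at infinite distance from every connected subgroup. We do not know whether solubility can be weakened to amenability.

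\begin{proof}[Proof of Theorem \ref{counter}]
Embed the ring of integers $\mathfrak o$ of a totally real cubic field as a lattice in $\R^3$. Its totally positive units act diagonally, and their logarithms form a lattice in the plane $w_1+w_2+w_3=0$. Let $\kappa$ be the covering radius of this lattice. Choose $w$ in the plane with distinct non-zero coordinates, such that no ratio $w_i/w_j$, $i\ne j$, is a quotient of logarithms of positive algebraic numbers. This excludes only countably many directions.

Let $S$ be the set of totally positive units whose logarithm is within $\kappa$ of $\R w$. Then $S^2\subset SF$ for a finite set $F$ of units. View the affine group of $\R^3$ inside $\GL_4(\R)$ and put
$$\Lambda_M=\{v\mapsto uv+a:u\in S,\ a\in M\mathfrak o\}.$$
This set is discrete and symmetric, and $\Lambda_M^2\subset\Lambda_MF$.

Suppose $d_H(\Lambda_M,H)<\frac12\log M$. We may assume that $H$ is closed. The row vectors with bounded orbit are the same for $H$ and for $\Lambda_M$, namely the multiples of $e_4^*$. So $H$ is block upper triangular with last entry $\pm1$.

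The $3\times3$ block $\bar h$ of $h\in H$ is at bounded distance from $\exp(t(h)w)$, where $t(H)$ is relatively dense in $\R$. The middle singular value of $\bar h$ determines $t(h)$ up to a bounded error. Hence $t(gh)-t(h)$ is bounded for each fixed $g\in H$. The row vectors $\xi$ with $\|\xi\bar h\|=O(e^{t(h)w_i})$ on $H$ are the multiples of $e_i^*$, and this condition is invariant under $H$. So every $\bar h$ is diagonal. Let $H'\subset H$ be the finite-index subgroup where all diagonal entries are positive. Taking powers shows that $\log\bar h\in\R w$ for $h\in H'$. Fix $h\in H'$ with $\bar h\neq1$, and let $A$ be the group of translations in $H'$.

If $A$ is trivial, then $H'$ is abelian and fixes the unique fixed point of $h$. Then $\Lambda_M$ has a bounded orbit in $\R^3$, which is false. If $A$ is discrete and non-trivial, it is a lattice in a sum of coordinate axes, and $\bar h$ preserves it. The eigenvalues of $\bar h$ on these axes are algebraic and have product $1$, so there are at least two of them. This contradicts the choice of $w$. Hence $A$ contains a line.

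The sets $\{v\mapsto uv+a:u\in S\}$, for distinct $a\in M\mathfrak o$, are at mutual distance at least $\log M$. Indeed, the quotient of elements from two of them has a non-zero translation part in $M\mathfrak o$. The line is connected and contains the identity, so it lies within $\frac12\log M$ of $S$. But only a bounded set of translations lies within a given distance of $S$. This contradiction proves the theorem.
\end{proof}

\end{document}
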